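\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\topic}[1]{\medskip\noindent{\it #1}\par\nopagebreak}
\newcommand{\st}[1]{\medskip\noindent\underline{#1}:}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\vspace{.5in}
\centerline{\Large\bf SPLITTING HAIRS ON THE HEDGEHOG}
\smallskip
\centerline{\Large Which point solitons can carry half a fermion}
\vspace{.5in}
\centerline{\Large Abstract}
\bigskip

A self-conjugate soliton has integer or half-integer fermion charge $F$. We
find a necessary and sufficient condition for half-integer $F$ on a point
soliton in three dimensions. It holds for any space of vacua and any
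interactions, provided the surrounding matter is gapped and has no topological
order, and it does not use rotational symmetry. It determines the possible
fermion charges of monopoles for every compact connected gauge group, and it
allows $F=\frac12$ on some solitons where no fermion zero mode can supply it.

\head{I. Hedgehogs and unicorns}

Goldhaber \cite{G97} compared the magnetic monopole to a unicorn, and called
its fractional charges hairs. The unicorn has a humbler relative. Remove the
gauge field from an 't~Hooft--Polyakov monopole, and what remains is a
hedgehog, a point around which the order parameter bristles in all directions.
The two animals differ in several ways which will matter here.

\topic{1. Hedgehogs come in many species}
Every space $X$ of vacua with $\pi_2(X)\neq0$ has its own. An account of their
charges should apply to all $X$.

\topic{2. They need not be round}
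A defect in a crystal has no sharp spin. Even a round hedgehog is symmetric
only when rotations of space are combined with rotations of the order
parameter, and then a fermion may carry integer angular momentum.

\topic{3. They remember being turned}
Create a hedgehog and its antihedgehog, turn one of them through $2\pi$, and
annihilate the pair. A Hopf texture is left behind \cite{RHV}. The same
treatment of a monopole leaves no texture.

\topic{4. They grow different hair}
The Jackiw--Rebbi (JR) model \cite{JR} has $F=\pm\frac12$ with or without its
gauge field. Without it, the two states are exchanged by a unitary internal
symmetry. With it, that symmetry is anomalous, and one must appeal to $CP$
\cite{Harvey}.

\medskip
Which solitons, then, can carry half a fermion? The general answer is Theorem 1
of Section IV. When the conjugation leaves the vacua alone it is especially
simple. There must be a class $u\in H^2(X;\Z_2)$ which is nonzero on the
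soliton and obeys
\[
u^2=0\ \text{ and }\ (\beta u)^2=0\quad\text{(unitary conjugation)},\qquad
\Sq^1u=0\quad\text{(antiunitary conjugation)},
\]
where $\beta$ is the integral Bockstein. Conversely, every such class occurs.

\head{II. What spin can and cannot decide}

Jackiw and Schrieffer \cite{JS} showed that a symmetry which reverses $F$ and
preserves the soliton makes $2F$ an integer. Goldhaber \cite{G92,G97} gave two
criteria for $F$ itself to be an integer. His Theorem A covers a minimal
monopole with vacuum angle $\theta=0$. His Theorem B covers objects of sharp
spin whose spin changes by a half-integer when they absorb a fermion. For
comparison with what follows, here are both criteria in one formula. The
reasoning is his, phrased in terms of the spin/charge relation \cite{SW}.
Throughout the paper, $F$ is conserved, odd on elementary fermions and even on
elementary bosons.

\st{Spin congruence} Let a soliton have a vector $m$ of Abelian magnetic
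charges in Dirac units, possibly zero. Suppose its states have sharp $F$,
electric charges $Q$ and spin $J$, and are related by absorption and emission
of elementary particles. Suppose a symmetry commuting with rotations permutes
these states, with $F\to-F$ and $Q\to\pm Q$. Then $F$ is an integer for the
upper sign, and $F\equiv m\cdot Q$ mod 1 for the lower sign.

\st{Proof} A particle with charges $(f,n)$ changes $2J$ by $f+m\cdot n$ mod 2,
the second term being the angular momentum of the field. Thus $2J-F-m\cdot Q$
is the same mod 2 for all states. Conjugate states have equal $J$, so
$2F+(1\mp1)\,m\cdot Q\equiv0$ mod 2. Since $2F$ is an integer, this is the
claim. $\square$

\medskip
For one photon the Witten effect \cite{Witten} turns the second case into
$F\equiv m^2\theta/2\pi$. Arguments of this kind need spin, and they cannot
show that a charge which passes the test is possible.

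Later work has gone further in several directions. Teo and Kane \cite{TK}
classified defect zero modes for free fermions. McGreevy and Swingle \cite{MS}
tied an unpaired Majorana mode on a monopole to the Witten anomaly. Sato,
Tachikawa and Watari \cite{STW} argued from exchange statistics that no
dynamical point soliton in three or more dimensions has such a mode, setting
aside solitons with orientational degrees of freedom, such as hedgehogs. The
quantum numbers of $U(1)$ monopoles in interacting theories are analyzed in
\cite{WPS,Met,NZC,HT,BCD}. Else \cite{Else} related the charges of Goldstone
defects to the topological phase of the unbroken symmetry, and Debray et al.\
\cite{LES} matched defect and bulk anomalies for order parameters in a linear
representation. I know of no earlier necessary and sufficient condition for
half-integer $F$ with an arbitrary space of vacua.

\head{III. Media, conjugations and fractional charge}

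Outside its core a soliton is a slowly varying Bose background. Let $X$ be the
space of such backgrounds. It may be a manifold of vacua, the classifying space
$BH$ of an unbroken gauge group, or a mixture of the two. We ask only that it
be a connected cell complex with finitely many cells in each dimension. A point
soliton is a map $x:S^2\to X$.

The conjugation reverses $F$, has order two, and acts on $X$ by an involution
$\sigma$. We treat three types: a unitary internal symmetry ($C$), an
antiunitary one ($CT$), and a unitary one accompanied by a mirror reflection
($CP$). A soliton is {\it self-conjugate} if $x$ is equivariant, where the
conjugation acts on $S^2$ by the mirror for type $CP$ and trivially otherwise.

Backgrounds which include twists by the conjugation are maps into
\[
Y=(X\times S^\infty)/\Z_2 .
\]
This space fibers over $B=\RP^\infty$, and a fixed point of $\sigma$ gives a
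section $B\subset Y$. Let $a$ generate $H^1(B;\Z_2)$. The type is recorded by
a class $t$ for reversal of spacetime orientation, a class $r$ for reversal of
the Euclidean gauge field coupled to $F$, and their sum $s$:
\begin{center}
\begin{tabular}{c|ccc}
type & $t$ & $r$ & $s$\\ \hline
$C$ & $0$ & $a$ & $a$\\
$CT$ & $a$ & $0$ & $a$\\
$CP$ & $a$ & $a$ & $0$
\end{tabular}
\end{center}
An admissible spacetime is a manifold $M$ with a map to $Y$, an $O(2)$ bundle
$V$, and identifications
\begin{equation}\label{adm}
w_1(M)=t,\qquad w_1(V)=r,\qquad w_2(M)=w_2(V).
\end{equation}
Without conjugation twists this is a spin$^c$ structure. For $CT$ and $CP$ it
is a pin$^c$ and a pin$^{\tilde c+}$ structure, respectively \cite{Met,FH}. The
Euler class $c$ of $V$ is twice the flux coupled to $F$, and reduces mod 2 to
$w_2(M)$. Write $\Omega_n(Y)$ for the bordism groups of admissible manifolds.

Our physical assumption is that, away from cores, the matter is gapped and has
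no topological order. Integrating it out then leaves an invertible field theory
with partition function $\mathcal Z$. We adopt the standard classification of
such theories \cite{KTTW,FH,LOT}: their deformation classes form the Anderson
dual group $I^5(Y)$, which obeys
\begin{equation}\label{uct}
0\to\mathrm{Ext}(\Omega_4(Y),\Z)\to I^5(Y)\to\Hom(\Omega_5(Y),\Z)\to0 .
\end{equation}
The left group contains discrete vacuum angles, and the right one Wess--Zumino
terms. By a {\it medium} we mean an element of $I^5(Y)$, and a charge {\it
occurs} if some medium produces it.

Reducing the medium on a sphere around the core gives a theory on the radial
half-line. The charge at the end of the line is fixed mod 1 by that theory's
vacuum angle for $F$, as in \cite{GW,Witten}. Thus
\begin{equation}\label{F}
e^{2\pi iF(x)}=\mathcal Z(S^2_x\times S^2_F)\,/\,\mathcal Z(S^2_0\times S^2_F).
\end{equation}
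Here $S^2_x$ carries the map $x$, $S^2_0$ carries a constant map, and $S^2_F$
carries one unit of flux, so that $\int c=2$. From now on $F$ is taken mod 1.

Some notation is needed. For $w=0$ or $a$, let $\Z(w)$ be the integers twisted
by $w$. Let $\beta_w$ be the Bockstein from $\Z_2$ to $\Z(w)$ cohomology, whose
reduction mod 2 is $\Sq^1+w$, and put $\beta=\beta_0$. Reduction mod 2 is
understood inside Steenrod squares and Bocksteins. For $n=0,1,2,\dots$,
\[
H^n(B;\Z)=\Z,0,\Z_2,0,\Z_2,\dots,\qquad H^n(B;\Z(a))=0,\Z_2,0,\Z_2,\dots .
\]
The twisted groups are generated by the odd powers of a class $e$ which reduces
to $a$.

A self-conjugate soliton induces a map from $Y_0=(S^2\times S^\infty)/\Z_2$ to
$Y$. The pair $(Y_0,B)$ is the Thom pair of a plane bundle over $B$, which is
nonorientable only for type $CP$. For all three types, therefore,
\[
H^3(Y_0;\Z(s))=\Z_2\oplus H^3(B;\Z(s)),\qquad
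\Z_2=H^3(Y_0,B;\Z(s))\cong H^1(B;\Z(a)).
\]
For $y\in H^3(Y;\Z(s))$, let $y[x]\in\Z_2$ be the first component of its
pullback.

\head{IV. Conditions for half-integer $F$}

We can now state the main result.

\st{Half-integer $F$ Theorem 1} For any $X$, any $\sigma$ and any of the three
types of conjugation, the charge assignments which occur on self-conjugate
solitons are exactly
\[
F(x)=\tfrac12\,y[x],
\]
where $y\in H^3(Y;\Z(s))$ is any solution of
\begin{equation}\label{master}
\beta_t\left(\Sq^2y+t^2y\right)=0\qquad\text{in } H^6(Y;\Z(t)).
\end{equation}
In particular, $x$ can carry half-integer $F$ if and only if (\ref{master}) has
a solution with $y[x]=1$.

\medskip
The proof uses the Atiyah--Hirzebruch spectral sequence for $I^*(Y)$, which is
natural for maps over $B$ and dual to the one for $\Omega_*(Y)$. The spin$^c$
bordism groups of a point in degrees $0$ through $5$ are $\Z,0,\Z,0,\Z^2,0$
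\cite{Stong}. The second $\Z$ is generated by $S^2_F$, and $\Z^2$ is detected
by the Dirac index and the signature. Orientation reversal changes the sign of
all these invariants, while $c\to-c$ changes only $\int c$. Hence $I^5(Y)$ has
three layers, coming from
\[
E^{1,4}=H^1(Y;\Z(t))^2,\qquad E^{3,2}=H^3(Y;\Z(s)),\qquad
E^{5,0}=H^5(Y;\Z(t)).
\]
The only differential leaving the middle layer is
\[
d_3:H^3(Y;\Z(s))\to H^6(Y;\Z(t)).
\]
A medium with vanishing $E^{1,4}$ component thus has a leading term
$y\in\ker d_3$, and every element of $\ker d_3$ is such a leading term. We show
in turn that $y$ determines $F$, that $E^{1,4}$ can be discarded, and that
$d_3y$ is the left side of (\ref{master}).

\st{Lemma 1} A medium with leading term $y$ has $F(x)=\frac12y[x]$.

\st{Proof} Pull the medium back to $Y_0$ and remove the part coming from $B$,
as the denominator of (\ref{F}) does. The groups $\Omega_4(Y_0,B)$ and
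$\Omega_5(Y_0,B)$ are finite, so by (\ref{uct}) what remains is a character of
$\Omega_4(Y_0,B)$. The lowest layer of this group is the image of
$H_2(Y_0,B;\Z(s))=\Z_2$, generated by $S^2_x\times S^2_F$. By duality of the
two spectral sequences, the restriction of the character to this layer is the
leading term
\[
y[x]\in H^3(Y_0,B;\Z(s))=\Hom\big(H_2(Y_0,B;\Z(s)),U(1)\big).
\]
So the ratio (\ref{F}) equals $(-1)^{y[x]}$. $\square$

\st{Lemma 2} Every element of $E^{1,4}$ is the $E^{1,4}$ component of a medium
in which all self-conjugate solitons have $F=0$.

\st{Proof} Each class $v\in H^1(Y;\Z(t))$ is pulled back, by a map over $B$,
from a universal class on $Y_1=(S^1\times S^\infty)/\Z_2$. Here $\Z_2$ reflects
the circle if $t=a$ and acts trivially if $t=0$. Since $H^1(Y_0,B;\Z(t))=0$,
the composite $Y_0\to Y\to Y_1$ factors through $B$ up to homotopy over $B$.
Media pulled back from $Y_1$ therefore give $F=0$. It remains to show that
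$E^{1,4}$ survives on $Y_1$.

For type $C$, $Y_1=S^1\times B$. By suspension and the analogue of (\ref{uct})
for $I^4(B)$, it suffices that the signature and the Dirac index extend to
integer invariants on $\Omega_4(B)$. The signature does, since the manifolds
are oriented. For the index, couple the Dirac operator to the real
two-dimensional representation of the $O(2)$ generated by $F$ and $C$. In four
dimensions this operator is quaternionic, so its index is even. Half of that
index is the required extension.

For the other types $Y_1\simeq B\vee B$. The differentials from $E^{1,4}$ land
in $H^4(Y_1;\Z(s))$ and $H^6(Y_1;\Z(a))$, and each is the sum of its
restrictions to the two copies of $B$. For $CT$ both groups vanish. For $CP$
the second vanishes, and it suffices to check $d_3$ on $B$ itself. There the
three layers are $\Z_2^2$, $0$ and $\Z_2$. Since
$\Omega_4^{{\rm pin}^{\tilde c+}}=\Z_2^3$ \cite{FH}, the group $I^5(B)$ has at
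least eight elements, and all the layers survive. $\square$

\st{Lemma 3} $d_3y=\beta_t(\Sq^2y+t^2y)$.

\st{Proof} By naturality it is enough to treat the universal class $\iota$ on
$K=(K(\Z,3)\times S^\infty)/\Z_2$, where $\Z_2$ acts by a sign if $s=a$ and
trivially otherwise. Both sides vanish on the zero section $B$. The integral
cohomology of $K(\Z,3)$ in degrees $3$ through $6$ is $\Z,0,0,\Z_2$, so the
Serre spectral sequence gives an exact sequence
\[
H^3(B;\Z(r))\xrightarrow{\ \cup\,\iota\ }H^6(K,B;\Z(t))\longrightarrow
H^6(K(\Z,3);\Z).
\]
On the fiber there is no twist. Spin$^c$ bordism agrees with connective
$K$-theory through degree 3, and $K$-theory is its own Anderson dual, so there
$d_3$ is the usual $\beta\Sq^2$ \cite{AH}. The two sides thus agree on the
fiber. For $CT$ this finishes the proof, because $H^3(B;\Z)=0$. For $C$ and
$CP$ we have
\begin{equation}\label{eps}
d_3y=\beta_t(\Sq^2y+t^2y)+\epsilon\,e^3y ,
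\end{equation}
with a universal coefficient $\epsilon\in\Z_2$ for each type.

To find $\epsilon$, take $X=S^3$, with $\sigma$ a reflection for $C$ and the
identity for $CP$. Let $y\in H^3(Y,B;\Z(s))$ be the Thom class. Then
$\Sq^2y=0$, and $e^3y$ generates $H^6(Y,B;\Z(t))=\Z_2$. The class $y$ survives
exactly when some homomorphism $\Omega_5(Y,B)\to\Z$ equals 1 on
$S^3\times S^2_F$. This bordism group has rank one, so the only candidate is
$\frac12\int c\,y$. On a closed five-manifold, (\ref{adm}) and the Wu formula
give
\[
\int c\,y\equiv\int w_2(M)\,y\equiv\int(\Sq^2y+t^2y)\pmod 2 .
\]
For type $C$ the right side vanishes. The candidate is an integer, so $d_3y=0$
and $\epsilon=0$.

For type $CP$, take $M=S^3\times\RP^2$ with $V$ the tangent bundle of $\RP^2$.
It is admissible and has $\int c\,y=\pm1$. The candidate fails, so $d_3y=e^3y$.
But $\beta_a(a^2y)=e^3y$ already, and again $\epsilon=0$. $\square$

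\st{Proof of Theorem 1} Given a medium, use Lemma 2 to remove its $E^{1,4}$
component without changing $F$. The leading term of the result solves
(\ref{master}) by Lemma 3, and gives $F$ by Lemma 1. Conversely, a solution of
(\ref{master}) lies in $\ker d_3$. It is therefore the leading term of a
medium, whose charges are given by Lemma 1. $\square$

\medskip
In the JR model the fermion conjugation can be chosen to leave the Bose fields
alone. For such conjugations $Y$ can be eliminated in favor of $X$.

\st{Half-integer $F$ Theorem 2} Let $\sigma$ be the identity. The charge
assignments which occur are exactly $F(x)=\frac12u(x)$, where
$u\in H^2(X;\Z_2)$ satisfies
\begin{itemize}
\item[(a)] for type $C$: $u^2=0$ in $H^4(X;\Z_2)$ and $(\beta u)^2=0$ in
$H^6(X;\Z)$;
\item[(b)] for type $CT$: $\Sq^1u=0$, that is, $u$ lifts to $H^2(X;\Z_4)$.
\end{itemize}

\st{Proof} Now $Y=X\times B$ and $s=a$. The part of $y$ pulled back from $B$
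does not affect $y[x]$, and enters (\ref{master}) in a separate direct summand,
so we drop it. By the K\"unneth formula
$H^3(X\times B,B;\Z(a))\cong H^2(X;\Z_2)$. Its elements are the classes
$y=\beta_au$, which are distinct because their reductions $\Sq^1u+au$ are. They
restrict to $\beta u$ on $X$, and have $y[x]=u(x)$.

(a) The group $H^6(X\times B;\Z)$ is the direct sum of $H^6(X;\Z)$ and a group
of exponent two. A class in it therefore vanishes if and only if its
restriction to $X$ and its reduction mod 2 both vanish. The restriction of
$\beta\Sq^2y$ is $\beta\Sq^2\beta u=(\beta u)^2$, since $\beta\Sq^2\iota$ and
$\iota^2$ are both the nonzero element of $H^6(K(\Z,3);\Z)$. The reduction is
\[
\Sq^3y=y^2=(\Sq^1u)^2+a^2u^2 .
\]
These vanish together exactly when $(\beta u)^2=0$ and $u^2=0$.

(b) The group $H^6(X\times B;\Z(a))$ has exponent two, so reduction mod 2 is
injective on it. The Cartan formula gives
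$\Sq^2y+a^2y=\Sq^2\Sq^1u+au^2+a^3u$. Applying $\Sq^1+a$, we find that
(\ref{master}) reduces to
\[
(\Sq^1u)^2+a\,\Sq^2\Sq^1u+a^3\,\Sq^1u=0 .
\]
This holds exactly when $\Sq^1u=0$. $\square$

\head{V. Questions about and applications of the criterion}

\topic{1. What takes the place of spin?}
The texture left behind by a full turn does. Let $\eta:S^3\to S^2$ be the Hopf
map. Ran, Hosur and Vishwanath \cite{RHV} found that the Hopf texture is a
fermion in a free model whose hedgehog binds a Majorana mode. The analogue for
fermion charge holds in every medium.

\st{Corollary} For type $C$ with trivial $\sigma$, a soliton $x$ has
half-integer $F$ if and only if the texture $x\circ\eta$ is odd under $C$.

\st{Proof} Pull back to $X=S^2$. The spectral sequence gives
$I^5(S^2\times B,B)=\Z_2$, detected by $F$. It also gives
$I^5(S^3\times B,B)=H^2(B;\Z)=\Z_2$, detected by the $C$ eigenvalue of a
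texture relative to the vacuum. Since $\CP^2$ is $S^2$ with a four-cell
attached by $\eta$, the kernel of $\eta^*$ consists of the media which extend
over $\CP^2$. There $u^2\neq0$, so by Theorem 2 the medium with $F=\frac12$
does not extend. Thus $\eta^*$ is an isomorphism. $\square$

\topic{2. Which monopoles have hair?}
Let $X=BH$ with $H$ compact and connected, so that the magnetic charge is an
element $m\in\pi_1(H)$. We may also ask what happens with no conjugation. As
$BH$ has no rational cohomology in odd degrees, $\mathcal Z$ is then a
character of $\Omega_4^{{\rm spin}^c}(BH)$, continuous vacuum angles included,
and (\ref{F}) still defines $F$.

\st{Monopole Theorem 3} The functions $F(m)$ which occur are exactly the
following.
\begin{itemize}
\item[(a)] With no conjugation: all homomorphisms $\pi_1(H)\to\R/\Z$ which
vanish on the elements of order two.
\item[(b)] With $C$ commuting with $H$: only $F=0$.
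\item[(c)] With $CT$ commuting with $H$, or with $CP$ acting by the Chevalley
involution (which inverts a maximal torus): all homomorphisms in (a) with
values in $\{0,\frac12\}$.
\end{itemize}

\st{Proof} (a) By (\ref{F}), $F$ is the restriction of a character to the layer
$H_2(BH;\Z)=\pi_1(H)$, so it is a homomorphism. An element $m$ of order two
lies in $\pi_1$ of the semisimple part of $H$. Each nonzero class there
contains exactly one Weyl orbit of minuscule coweights \cite{Bour}. If $\mu$ is
a minuscule representative of $m$, then so is $-\mu$, and the two are Weyl
conjugate.

Let $h$ generate $H^2(\CP^2;\Z)$. Let $P_\pm$ be $\CP^2$ with $c=h$ and a line
bundle of Chern class $l=\pm h$, embedded in $H$ by $\mu$. The two $H$ bundles
are isomorphic, so $\mathcal Z(P_+)=\mathcal Z(P_-)$. The reduced group
$\tilde\Omega_4^{{\rm spin}^c}(BU(1))$ is free, with layers $H_2$ and $H_4$,
and is detected by $(\int l^2,\int lc)$. These numbers are $(0,2)$ both for
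$P_+-P_-$ and for $S^2_x\times S^2_F-S^2_0\times S^2_F$. Hence $F(m)=0$.

Conversely, let $f$ vanish on the elements of order two. Then $2m\mapsto f(m)$
is well defined on $2\pi_1(H)$. Since $\R/\Z$ is divisible, it extends to a
homomorphism $g$ on $\pi_1(H)$, with $2g=f$. Regard $g$ as a class in
$H^2(BH;\R/\Z)$. Then $\mathcal Z=\exp(2\pi i\int g\,c)$ has $F=2g=f$.

(b) We have $\pi_3(BH)=\pi_2(H)=0$, so the Corollary applies. This part does
not need $H$ to be connected.

(c) Necessity follows from (a) and Theorem 1. For sufficiency write
$f=\frac12u$. The homomorphism $g$ above takes values in $\frac14\Z/\Z$, so it
is a $\Z_4$ lift of $u$. Theorem 2(b) now settles $CT$.

For $CP$, $\sigma$ acts as $-1$ on $\pi_1(H)$. As $BH$ is simply connected, $g$
extends to a class in $H^2(Y,B)$ with $\Z_4$ coefficients twisted by $a$. Its
reduction $u$ then obeys $\Sq^1u=au$. Take $y=\beta u$, which reduces to $au$.
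On $(Y_0,B)$ the class $u$ is $u(m)$ times the Thom class, so $y[x]=u(m)$.
Finally,
\[
\Sq^2y+a^2y=au^2=(\Sq^1+a)\,u^2 .
\]
This is the reduction of $\beta_a(u^2)$, so $\beta_a$ kills it and
(\ref{master}) holds. $\square$

\medskip
Thus a $\Z_2$ monopole, such as that of $SO(N)$ with $N\ge3$, has integer $F$
with no conjugation symmetry and whatever the vacuum angles. Part (b) shows
that no choice of gapped matter, within our assumptions, can rescue the unitary
conjugation of a JR monopole with $F=\frac12$.

\topic{3. Which hedgehogs have hair?}
Let $X=G/H$, with $G$ compact, simple and simply connected, and $H$ closed and
connected. A hedgehog is labeled by a circle subgroup $m$ of $H$. Normalize the
invariant form so that the coroot of a long root of $G$ has $(m,m)=2$.

\st{Hedgehog Theorem 4} For type $C$ with trivial $\sigma$, either all
hedgehogs have $F=0$, or
\[
F(m)=\tfrac14(m,m)\pmod 1\qquad\text{for all } m .
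\]
If $H$ is a torus, this assignment occurs if and only if all the products
$(m,m')$ are even.

\st{Proof} Consider the fibration $G\to G/H\to BH$. The fiber is 2-connected,
and its three-dimensional class transgresses to the restriction $\lambda$ of
the generator of $H^4(BG;\Z)$. So $H^2(G/H;\Z_2)=H^2(BH;\Z_2)$, and the kernel
of $H^4(BH;\Z_2)\to H^4(G/H;\Z_2)$ is spanned by $\lambda$.

A nonzero $u$ is nonzero on some circle subgroup, so $u^2\neq0$ on $BH$. Hence
$u^2=0$ on $G/H$ exactly when $u^2=\lambda$ mod 2 on $BH$. On the circle $m$,
with Chern class $l$, we have $\lambda=\pm\frac12(m,m)\,l^2$. This gives
$u(m)=\frac12(m,m)$ mod 2.

For a torus $\beta u=0$, and $\lambda$ is the quadratic polynomial
$\pm\frac12(m,m)$. Modulo 2 it is the square of a linear form exactly when its
cross terms are even. If that linear form is zero, the assignment is $F=0$.
$\square$

\medskip
Adjacent simple coroots have product $-1$ if both roots are long, $-3$ in
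$G_2$, and $-2$ otherwise. So when $H$ is a maximal torus, half-integer $F$
with unitary $C$ is possible only for $G=Sp(n)$, including $SU(2)$.

The table shows whether the elementary soliton of some other spaces can have
$F=\frac12$, with $\sigma$ trivial.
\begin{center}
\begin{tabular}{l|cc|l}
$X$ & $C$ & $CT$ & reason\\ \hline
$S^2$ & yes & yes & no cohomology above degree 2\\
$\CP^n$, $n\ge2$ & no & yes & $u^2\neq0$ and $\Sq^1u=0$\\
$SU(3)/SO(3)$ & yes & no & $H^4=H^6=0$ and $\Sq^1u\neq0$\\
$\RP^2$ (nematic) & no & no & $u(x)=0$ for every $u$\\
$G_2/SO(3)$ & no & no & $u^2=0$, but $(\beta u)^2\ne0$ and $\Sq^1u\neq0$
\end{tabular}
\end{center}
In the last line $SO(3)\subset SU(3)\subset G_2$ and $u=w_2$. Then
$\lambda=\pm p_1\equiv w_2^2$, so $u^2=0$. The class $(\beta u)^2$ is nonzero
on $BSO(3)$, where it reduces to $w_3^2$. No differential of the Serre spectral
sequence can hit it, because $H^2(BSO(3);\Z)$, $H^4(G_2;\Z)$ and $H^5(G_2;\Z)$
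all vanish \cite{Borel}. The second condition in Theorem 2(a) is therefore
independent of the first.

\topic{4. Does half a fermion require a zero mode?}
It does not. By a JR-type model let us mean a fixed finite set of Dirac fields
with a nonsingular mass matrix depending on the background. The charge in such
a model is given by an index \cite{Callias,TK}. For each of $CT$ and $C$ there
are solitons whose index is forced to be even, although $F=\frac12$ occurs.

For $CT$, the mass matrix is Hermitian, and $2F$ is congruent mod 2 to the
Chern number on $x$ of the bundle of negative-mass states. This integer is
additive in $x$, so it vanishes if $x$ has finite order. Yet Theorem 3(c)
allows $F=\frac12$ on the elementary $\Z_4$ monopole of $SU(4)/\Z_4$.

For $C$, take $X=G_2/U(1)$, where $U(1)$ is generated by the coroot of a long
root. Theorem 4 allows $F=\frac12$ on the elementary hedgehog $x$. In a JR-type
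model the mass matrix defines a map from $X$ to the stable space $U/O$, and
$2F$ is the image of $x$ in $\pi_2(U/O)=\Z_2$ \cite{TK}. Suppose this image
were nonzero. Composition with $\eta$ maps $\pi_2(U/O)$ onto
$\pi_3(U/O)=\Z_2$, so the image of $x\circ\eta$ would be nonzero too.

Now $x\circ\eta$ is the composite $SU(2)\to G_2\to X$. Thus $G_2\to U/O$ would
be nonzero on $\pi_3$. It lifts to the 2-connected cover of $U/O$, whose first
$k$-invariant is $\beta\Sq^2$, as in real $K$-theory \cite{Stong63}. The
generator $z$ of $H^3(G_2;\Z_2)$ would then obey $z^2=\Sq^1\Sq^2z=0$. But
$z^2\neq0$ \cite{Borel}. So every JR-type model gives this hedgehog integer
$F$.

\head{VI. Conclusions}

The integer $F$ theorems of \cite{G92,G97} excluded half-integer charge for
certain solitons with sharp spin. Equation (\ref{master}) decides the question
in both directions for every self-conjugate point soliton in a gapped medium
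without topological order. For unitary conjugation the role of spin passes to
the Hopf texture, which is why a hedgehog can have hair denied to a monopole.

The results rest on the classification (\ref{uct}). Sufficiency means that an
invertible field theory with the stated charges exists; no lattice Hamiltonian
has been constructed for it. Media with topological order or massless fermions
lie outside the theorems, and so do conjugations whose square is not the
identity. There the spin argument of Section II remains the available test.

\head{VII. Acknowledgements}

The question and the argument of Section II are due to Goldhaber. The use of
the Wu formula to quantize Wess--Zumino terms follows Freed \cite{Freed} and
Lee, Ohmori and Tachikawa \cite{LOT}. The differential in Lemma 3 is a form of
the Gu--Wen obstruction to decorating a phase with fermions \cite{GuWen,WangGu},
versions of which are used for interacting insulators \cite{ZNQG}. I claim no
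priority for it. What is offered as new is the complete criterion for soliton
charges and its consequences in Section V.

\end{document}
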